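\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ddc}{dd^c}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\codim}{{\rm codim}\,}

\title{Pull-back of currents by holomorphic maps\\ with arbitrary fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any dominant holomorphic map, we construct a H\"older continuous pull-back
of positive closed, positive $\ddc$-closed and dsh currents, acting on explicit
spaces of test forms. We find the optimal growth of its mass near the
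exceptional fibers, and we characterize the proper maps for which this mass is
always locally finite.
\end{abstract}

\section{Introduction}

Let $f:X\to X'$ be a dominant holomorphic map between connected complex
manifolds of dimensions $k$ and $n$. The manifolds need not be compact or
K\"ahler, and $f$ need not be proper. We study how far $f^*$ can be extended
from forms to currents. This question arises in complex dynamics, where
invariant currents are obtained as limits of pull-backs, and in the study of
singularities by blow-ups. The difficulty is located on the analytic set
$$\Cc:=\{x\in X:\ \dim_x f^{-1}(f(x))>k-n\}.$$
Let $c\geq1$ be its codimension, with $c=\infty$ if $\Cc$ is empty. Throughout
the paper, $1\leq p\leq n$ and $q:=n-p$.

M\'eo \cite{Meo} defined the pull-back of positive closed $(1,1)$-currents and
showed that in higher bidegree the mass may be infinite near $\Cc$. Dinh and
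Sibony \cite[Theorem 1.1]{DS07} proved that if $\Cc=\varnothing$, then $f^*$
extends continuously to positive closed and positive $\ddc$-closed currents of
any bidegree. They also treated dsh currents. For $\Cc\neq\varnothing$, positive
$\ddc$-closed $(1,1)$-currents were pulled back by modifications in \cite{AB}
and on compact K\"ahler manifolds in \cite{DS07}. Positive closed
$(p,p)$-currents with $p\leq c$ were pulled back, also by meromorphic maps, on
projective spaces in \cite[Proposition 5.2.4]{DS09} and on compact K\"ahler
manifolds by Truong \cite{Truong}. See also \cite{DF} for H\"older continuity
in bidegree $(1,1)$ in the compact K\"ahler case, and \cite{SK} for a
metric-dependent pull-back of direct images of smooth forms.

We make no hypothesis on the fibers or on $p$. A smooth form $\psi$ on $X$ is
called {\it $m$-null} (for $f$) if $\iota^*\psi=0$ for every smooth map $\iota$
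from a real manifold to $X$ such that $f\circ\iota$ has real rank at most $2m$
everywhere. In Section \ref{s_pullback} we define a space $\Dc^p(X')$ of real
$(p,p)$-currents which contains the positive $\ddc$-closed and the dsh ones.
For positive closed or $\ddc$-closed currents, convergence in $\Dc^p(X')$ is
just weak convergence. Here is our main result.

\begin{theorem}\label{th_main}
Let $f:X\to X'$ be any dominant holomorphic map and $\phi$ a test
$(k-p,k-p)$-form on $X$. The functional $T\mapsto\int f^*(T)\wedge\phi$ has a
unique continuous extension from continuous forms to
\begin{enumerate}
\item[\rm(a)] the closed currents in $\Dc^p(X')$, if $\ddc\phi$ is $q$-null;
\item[\rm(b)] the $\ddc$-closed currents in $\Dc^p(X')$, if $d\phi$ is $q$-null;
\item[\rm(c)] all of $\Dc^p(X')$, if $d\phi$ is $q$-null and $\phi$ is
$(q-1)$-null.
\end{enumerate}
The extension is H\"older continuous on bounded sets. If $f$ is a proper
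modification, each of the three conditions is also necessary.
\end{theorem}

Theorem \ref{th_converse} gives a necessary and sufficient condition for every
proper map with $k=n$. For other maps we do not claim necessity for an
individual test form.

All three conditions hold when the restriction of $\phi$ to $\Cc$ is zero. So
$f^*(T)$ is always defined as a current relative to $\Cc$. For small $p$, the
conditions hold for every $\phi$ by reason of degree.

\begin{corollary}\label{cor_main}
{\rm(1)} If $p\leq c$, then $f^*$ extends continuously to positive closed
(resp. $\ddc$-closed) $(p,p)$-currents and preserves this class.

{\rm(2)} If $p<c$, the same holds for dsh currents. Moreover, if a positive
$\ddc$-closed $(p,p)$-current $T$ has no mass on a Borel set $A$, then $f^*(T)$
has none on $f^{-1}(A)$.

Over a suitable open subset of $X'$, assertion {\rm(1)} fails for $p>c$, and
both assertions of {\rm(2)} fail for $p=c$.
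\end{corollary}

Our next results describe the range $p>c$. Denote by $f^\star(T)$ the pull-back
of $T$ to $X\setminus\Cc$, and by $\Cc_\epsilon$ the open
$\epsilon$-neighbourhood of $\Cc$ for a hermitian metric.

\begin{theorem}\label{th_growth}
Let $K\subset X$ be compact and $U$ a neighbourhood of $f(K)$. There is $C>0$
such that for every positive $(p,p)$-current $T$ on $U$ with $\ddc T\geq0$,
$$\|f^\star(T)\|_{K\setminus\Cc_\epsilon}\leq
C\,|\log\epsilon|^{\max(p-c,0)}\,\|T\|_U\qquad\mbox{for }0<\epsilon<1/2.$$
For all integers $1\leq c<p<n\leq k$, this statement becomes false, even for
closed $T$, if $|\log\epsilon|^{p-c}$ is replaced by any function which is
$o(|\log\epsilon|^{p-c})$.
\end{theorem}

In the remaining case $p=n$ the mass is bounded, see Lemma \ref{le_fiber}. For
proper maps, we can say exactly when M\'eo's phenomenon occurs.

\begin{theorem}\label{th_finite}
Assume that $f$ is proper and $p<n$. The following are equivalent.
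\begin{enumerate}
\item[\rm(1)] For every open set $U\subset X'$ and every positive closed
$(p,p)$-current $T$ on $U$, $f^\star(T)$ has finite mass near each point of
$f^{-1}(U)$.
\item[\rm(2)] The same holds for positive $\ddc$-closed currents.
\item[\rm(3)] Each irreducible component of $\Cc$ of codimension $<p$ is mapped
to a point.
\end{enumerate}
\end{theorem}

The argument of \cite{DS07} slices $f$ into ramified coverings, which is
impossible along $\Cc$. We use instead an inequality of \L ojasiewicz type for
currents, Proposition \ref{prop_key}, together with the regularization scheme
of Dinh and Sibony \cite{DS04}. \L ojasiewicz inequalities along a chain of
analytic sets also appear in the study of super-potentials, see \cite{Ahn}.

\section{An inequality for positive currents}

We put $\ddc={i\over\pi}\partial\overline\partial$. Positivity is meant in the
weak sense \cite[III.1]{Demailly}. In local computations, $\omega$ and $\omega'$
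are the Euclidean K\"ahler forms on the source and on the target. We begin with
two known estimates.

\begin{lemma}\label{le_cln}
Let $P$ be a positive current on an open set $U$ with $\ddc P\leq0$, and let
$w_1,\dots,w_l$ be smooth psh functions. For $K\subset U$ compact,
$$\|P\wedge\ddc w_1\wedge\dots\wedge\ddc w_l\|_K\leq
C\|P\|_U\prod\|w_i\|_{L^\infty(U)}.$$
\end{lemma}
\begin{proof}
The Chern--Levine--Nirenberg inequality of \cite[Lemma 2.2]{DS07} bounds
$\|P\wedge\ddc w_1\|_K$ by $C\|w_1\|_\infty(\|P\|_{K'}+\|\ddc P\|_{K'})$, where
$K'$ is a compact neighbourhood of $K$. Since $\ddc P$ has a sign,
$\|\ddc P\|_{K'}\leq C\|P\|_U$. As $P\wedge\ddc w_1$ satisfies the same
hypotheses as $P$, we can iterate.
\end{proof}

\begin{lemma}[see also \cite{Barlet}]\label{le_fiber}
For $K\subset X$ compact, there is $C>0$ such that
$\|f^*\Omega\|_K\leq C\int_{X'}\Omega$ for every positive $(n,n)$-form $\Omega$
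with Borel coefficient.
\end{lemma}
\begin{proof}
Assume that $K$ is a small closed ball. Up to a constant, $\omega^{k-n}$ is the
sum of the pull-backs of the volume form of $\C^{k-n}$ by the coordinate
projections $z_I$. The fibers of the analytic map $(f,z_I)$ on $K$ have a
bounded number of connected components \cite[Theorem 3.14]{BM}, hence of
isolated points. Apply the change of variables formula.
\end{proof}

Let $g:Y\to X'$ be a holomorphic map of manifolds. Put $Z_0:=Y$. Let $Z_{i+1}$
consist of the singular points of $Z_i$ and of the regular points near which the
rank of $g_{|Z_i}$ is not constant. This is a nowhere dense analytic subset of
$Z_i$, so $Z_N=\varnothing$ for $N:=\dim Y+1$. We call the components of the
$Z_i\setminus Z_{i+1}$ {\it strata}. On a stratum, there are local coordinates
in which $g$ reads $z\mapsto(z_1,\dots,z_r,0)$. The {\it weight} of a monomial
$dz_I\wedge d\overline z_J$ is the number of its factors with index $\leq r$.

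\begin{lemma}\label{le_null}
{\rm(1)} A form is $m$-null for $g$ if and only if its restrictions to the
strata involve only monomials of weight $>2m$. In particular, its components of
pure bidegree are then $m$-null.

{\rm(2)} A form on $X$ of degree $>2(k-n+m)$, whose restriction to every complex
submanifold contained in $\Cc$ is zero, is $m$-null for $f$.
\end{lemma}
\begin{proof}
(1) We may use monomials in the real coordinates. One of weight $\leq2m$ is
detected on a real coordinate plane on which $g$ has rank $\leq2m$. Conversely,
let $\iota:M\to Y$ be smooth with $g\circ\iota$ of rank $\leq2m$. On a dense open
subset of $M$, $\iota$ locally takes values in one stratum, and there $\iota^*$
kills the monomials of weight $>2m$.

(2) On a dense open subset of $M$, one of two cases holds locally. Either
$\iota$ takes values in a complex submanifold of $\Cc$, or it avoids $\Cc$ and
both $\iota$ and $f\circ\iota$ have constant rank. In the second case $\iota$
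has rank at most $2m+2(k-n)$.
\end{proof}

By definition, $m$-null forms are stable under $d$, under product with any form,
and under pull-back (for the composed map).

\begin{proposition}\label{prop_key}
Let $g:Y\to\C^n$ be holomorphic, $K\subset Y$ compact, $s\geq1$ and $m\geq0$.
There are $C,\delta>0$ with the following property. Let $0\leq S\leq P$ be
currents of bidimension $(s,s)$ on $Y$ with $\ddc P\leq0$. Assume that
$$\|P\|_Y\leq A\quad\mbox{and}\quad\|S\wedge g^*\omega'^{m+1}\|_K\leq\eta A,
\qquad0<\eta<1.$$
Then every $m$-null $(s,s)$-form $\psi$ satisfies
$\int_K|S\wedge\psi|\leq CA\eta^\delta\|\psi\|_{C^1}$.
\end{proposition}
\begin{proof}
We can assume that $A=1$, that $K$ is a small closed ball, and that near $K$ the
ideal of $Z_i$ is generated by a tuple $h_i$ of holomorphic functions, with
$h_0=0$ and $h_N=1$. The set $\Sigma$ of positive $(s,s)$-vectors of trace 1 is
compact and semi-algebraic. Write $S=\xi(x)\mu$, where $\mu$ is the trace
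measure and $\xi(x)\in\Sigma$. On $K\times\Sigma$ consider the non-negative
functions
$$a_i:=|h_i|,\quad b_i:=\langle\xi,\ddc|h_i|^2\wedge\omega^{s-1}\rangle,\quad
\ell:=\langle\xi,g^*\omega'^{m+1}\wedge\omega^{s-m-1}\rangle,$$
with $\ell:=0$ if $s\leq m$. Let $B$ be the closure of
$\bigcup_{i<N}\{a_i=b_i=\ell=0,\ a_{i+1}\neq0\}$.

We first show that $\langle\xi,\psi(x)\rangle=0$ on $B$. The coefficients of a
positive vector are bounded by its trace. After rescaling the coordinates, this
gives
\begin{equation}\label{eq_coeff}
\lambda_I\lambda_J|\xi_{IJ}|\leq C\sum_M\lambda_M^2\xi_{MM},
\qquad\lambda_I:=\prod_{j\in I}\lambda_j,
\end{equation}
for all $\lambda_j>0$. Let $x\in Z_i\setminus Z_{i+1}$ and $b_i=\ell=0$. Take
coordinates in which $Z_i=\{z_j=0,\ j>l\}$ and $g_{|Z_i}$ has the form described
above. The differentials of the components of $h_i$ span the conormal space. So
$b_i=0$ gives $\xi_{MM}=0$ whenever $M$ contains an index $>l$. Letting
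$\lambda_j\to\infty$ for $j>l$ in (\ref{eq_coeff}), we see that $\xi$ is tangent
to $Z_i$. Next, $\ell=0$ gives $\xi_{MM}=0$ whenever $M$ contains more than $m$
indices $\leq r$. Letting $\lambda_1=\dots=\lambda_r\to\infty$, we get
$\xi_{IJ}=0$ in weight $>2m$. The claim follows from Lemma \ref{le_null}.

Hence $|\langle\xi,\psi\rangle|\leq C\|\psi\|_{C^1}D$, where
$D:=\min(1,\dist(\cdot,B))$. The functions $a_{i+1}D$ and $a_i+b_i+\ell$ are
continuous and subanalytic on $K\times\Sigma$, and the first vanishes wherever
the second does. By the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}, there
is $0<\theta\leq1$ such that for all $i<N$
\begin{equation}\label{eq_loj}
a_{i+1}D\leq C(a_i+b_i+\ell)^\theta.
\end{equation}

We now evaluate at $(x,\xi(x))$ and integrate. If $h$ is a component of $h_i$
and $0<t<1$, the function $w:=(|h|^2+t^2)^{1/2}$ satisfies
$\ddc w\geq(4w)^{-1}\ddc|h|^2$. Since $S\leq P$, Lemma \ref{le_cln} yields
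\begin{equation}\label{eq_tube}
\int_{K\cap\{a_i\leq t\}}b_i\,d\mu\leq Ct.
\end{equation}
Put $t_0:=\eta$ and $t_{i+1}:=t_i^{\theta/2}$. As $a_0=0$ and $a_N=1$, the sets
$K_i:=K\cap\{a_i\leq t_i,\ a_{i+1}>t_{i+1}\}$, $i<N$, cover $K$. From
(\ref{eq_loj}), (\ref{eq_tube}) and H\"older's inequality,
$$\int_{K_i}D\,d\mu\leq Ct_{i+1}^{-1}(t_i+\eta)^\theta\leq Ct_{i+1}\leq Ct_N.$$
This proves the proposition with $\delta=(\theta/2)^N$.
\end{proof}

\section{Pull-back operator}\label{s_pullback}

In this section we prove Corollary \ref{cor_main} and Theorem \ref{th_main},
whose last assertion is left to Section \ref{s_proper}.

\begin{definition}\rm
A family of real $(p,p)$-currents on $X'$ is {\it dominated} if each point has a
neighbourhood on which every member $T$ satisfies $-P\leq T\leq P$, for a
positive current $P$ with $\ddc P\leq0$ and with mass bounded independently of
$T$. The family is {\it bounded} if the currents $\ddc T$ are dominated as well.
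We write $T\in\Dc^p(X')$ if $\{T\}$ is bounded. A sequence {\it converges in}
$\Dc^p(X')$ if it is bounded and converges weakly.
\end{definition}

Sums and weak closures of bounded families are bounded, and so are their local
convolutions. H\"older continuity refers to
$\dist(T,T'):=\sup|\langle T-T',\alpha\rangle|$, where $\alpha$ runs over the
forms with $\|\alpha\|_{C^1}\leq1$ supported in a large compact set.

Denote by $\pi_1,\pi_2$ the projections of a product. In a chart of $X'$, write
$(x',y)$ for a point of $X'\times X'$, and put $a:=y-x'$ and
$\widetilde\omega:=\pi_1^*\omega'+\pi_2^*\omega'$.

Recall from \cite{DS07} that $T$ is {\it dsh} if $T=T_1-T_2$ with $T_i\leq0$ and
$\ddc T_i=\Omega_i^+-\Omega_i^-$, where the $\Omega_i^\pm$ are positive and
closed. If all these currents have locally bounded masses, the $T$ form a
bounded family. To see this, put $\Omega:=\Omega_1^-+\Omega_2^-$, take a cut-off
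function $\chi$ equal to 1 near the center of a small ball, and consider the
usual local potential \cite{BE}
$$V:=(\pi_1)_*\big(-\log|a|\,(\ddc\log|a|)^{n-1}\wedge\pi_2^*(\chi\Omega)\big)
\geq0.$$
It has bounded mass, and $\ddc V+\Omega$ is a bounded smooth form near the
center. So we can take $P:=-T_1-T_2+V+C(1-|x'|^2)\omega'^p$.

\medskip

We now adapt the regularization of \cite{DS04} to an arbitrary manifold. Using a
partition of unity, choose a smooth symmetric function $\rho\geq0$ on
$X'\times X'$ with the following properties. It vanishes only on the diagonal
$\Delta$. It equals 1 outside a closed neighbourhood of $\Delta$ on which
$\pi_1,\pi_2$ are proper. Locally near $\Delta$, it has the form
$\sum H_{il}a_i\overline a_l$ with $H$ smooth and positive definite. Put
$u:={1\over2}\log\rho$.

Near $\Delta$, the function $u-\log|a|$ is smooth in $(x',y,[a])$, where
$[a]\in\PP^{n-1}$. So, off $\Delta$, $\ddc u$ is the pull-back of a smooth form
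in these variables which is strictly positive along $\PP^{n-1}$. Therefore
$$-C\widetilde\omega\leq\ddc u\leq C(|a|^{-2}\ddc|a|^2+\widetilde\omega).$$
The powers of $\ddc u$ involve at most $2n-2$ differentials from $\PP^{n-1}$.
Their coefficients are thus $O(|a|^{2-2n})$, with gradient $O(|a|^{1-2n})$. Let
$\kappa$ be the locally integrable form equal to $(\ddc u)^n$ off $\Delta$.

Fix a smooth convex function $\vartheta$, constant on $(-\infty,-1]$, with
$\vartheta(t)=t$ for $t\geq0$. For $j\geq1$ define
$$u_j:=\vartheta(u+j)-j,\quad v_j:=u_{j+1}-u_j,\quad
\kappa_j:=(\ddc u_j)^n,\quad N_j:=\{u\leq-j\}.$$
Then $u_j$ is smooth, $\ddc u_j\geq-C\widetilde\omega$ locally,
$-1\leq v_j\leq0$, and $v_j$ vanishes off $N_j$. Locally on $N_j$, we have
$|a|\leq Ce^{-j}$ and
\begin{equation}\label{eq_beta}
\pm\ddc u_j,\ \ \pm\ddc u_{j+1},\ \ dv_j\wedge d^cv_j\ \leq\ C\beta_j,
\qquad\beta_j:=\ddc\log(|a|^2+e^{-2j})+\widetilde\omega.
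\end{equation}
Consider the operators
$$L_jT:=(\pi_1)_*(\kappa_j\wedge\pi_2^*T),\qquad
LT:=(\pi_1)_*(\kappa\wedge\pi_2^*T).$$
They are symmetric and properly supported. The form $L_jT$ is smooth, and $L_j$
commutes with $d$ and $d^c$. By the bounds on $\kappa$, the operator $L$ sends
locally bounded forms to $C^1$ forms. By Young's inequality, $L^{n+1}$ sends
currents of order zero to locally bounded forms.

\begin{lemma}\label{le_reg}
If $T$ has order zero, then $L_jT\to T+LT$ weakly. The convergence is locally
uniform if $T$ is continuous. When $T$ runs over a bounded family, the currents
$L_jT$, $j\geq1$, and $LT$ form a bounded family.
\end{lemma}
\begin{proof}
We have $\kappa_j=\kappa$ off $N_j$. On $N_j$, use the coordinates $(x',a)$. By
(\ref{eq_beta}), the term of $\kappa_j$ of maximal degree in $a$ is
$O(e^{2nj})$, and the other terms are $O(e^{(2n-1)j})$. By Stokes' formula, the
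integral of $\kappa_j$ on $N_j\cap\{x'={\rm const}\}$ tends to 1. This gives the
convergence for continuous $T$. The general case follows by duality.

For the last assertion, it is enough to show that the $L_j$ preserve domination
uniformly in $j$. Let $\pm T\leq P$ on a small ball, and let $\chi$ be a cut-off
function equal to 1 near its center. For $A$ large, the form
$\Omega_j:=(\ddc u_j+A\widetilde\omega)^n$ is closed and $\Omega_j\pm\kappa_j$
are strongly positive. Hence
$$\pm L_j(\chi T)\leq P_j:=(\pi_1)_*\big(\Omega_j\wedge\pi_2^*(\chi P)\big).$$
The coefficients of $\Omega_j$ are $O(|a|^{2-2n})$ off $N_j$ and $O(e^{2nj})$ on
$N_j$, so $P_j$ has bounded mass. Away from $\Delta$ the kernels are uniformly
smooth. Thus, near the center, $L_j((1-\chi)T)$ is a bounded form and
$\ddc P_j\leq C\omega'^{p+1}$. It remains to add a large multiple of
$(1-|x'|^2)\omega'^p$ to $P_j$.
\end{proof}

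In particular, $L$ preserves the three classes of Theorem \ref{th_main}. Define
$$\Phi_j(T):=\int_Xf^*(L_jT)\wedge\phi
=\int_{X\times X'}\kappa_j\wedge T\wedge\phi.$$
Here and below, objects on $X$, $X'$ and $X'\times X'$ are pulled back to
$X\times X'$ by $\pi_1$, $\pi_2$ and $f\times{\rm id}$. We have
$\kappa_{j+1}-\kappa_j=\ddc v_j\wedge\gamma_j$, with the closed form
$\gamma_j:=\sum_{l=0}^{n-1}(\ddc u_j)^l\wedge(\ddc u_{j+1})^{n-1-l}$. Expanding
$\ddc(v_j\phi)$ gives
\begin{equation}\label{eq_three}
\Phi_{j+1}(T)-\Phi_j(T)=I_j^0-I_j^1-I_j^2,
\end{equation}
where
$$I_j^0:=\int v_j\gamma_j\wedge\ddc T\wedge\phi,\qquad
I_j^2:=\int v_j\gamma_j\wedge T\wedge\ddc\phi,$$
$$I_j^1:=\int(dv_j\wedge d^c\phi-d^cv_j\wedge d\phi)\wedge\gamma_j\wedge T.$$
If $T$ is closed, Stokes' formula shows that the left hand side of
(\ref{eq_three}) equals $I_j^2$.

\begin{lemma}\label{le_decay}
Let $T$ run over a bounded family and let $\phi$ have support in a fixed compact
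set. There are $C,\delta>0$ such that
$|I_j^i|\leq Ce^{-\delta j}\|\phi\|_{C^3}$ in each of the following cases:
$i=2$ and $\ddc\phi$ is $q$-null; $i=1$ and $d\phi$ is $q$-null; $i=0$ and
$\phi$ is $(q-1)$-null.
\end{lemma}
\begin{proof}
We bound the total variations of the integrands. So we can take $j$ large and
work near a point of the graph of $f$, with $\pm T\leq P$. Put $g:=f\circ\pi_1$.
Write $T=(T+P)-P$, and decompose each factor of $\gamma_j$ in the same way using
(\ref{eq_beta}). On $N_j$, the current $\gamma_j\wedge T$ becomes a fixed linear
combination of currents $R$ with
$$0\leq R\leq C{\bf1}_{N_j}P_j,\qquad P_j:=\beta_j^{n-1}\wedge P.$$
We have $\ddc P_j\leq0$. By Lemma \ref{le_cln}, $P_j$ and $\beta_j\wedge P_j$
have mass $O(j^n)$.

The coefficients of $\beta_j^{n-1}$ are $O(e^{(2n-2)j})$, and
$\beta_j^{n-1}\wedge P\wedge\pi_1^*\omega'^{q+1}$ has maximal degree on
$X'\times X'$. With $\sigma_P$ the trace measure of $P$, Lemma \ref{le_fiber}
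gives
\begin{equation}\label{eq_small}
\|P_j\wedge g^*\omega'^{q+1}\|_{N_j}\leq Ce^{(2n-2)j}
\int\|f^*\omega'^n\|_{\{|f-y|\leq Ce^{-j}\}}\,d\sigma_P(y)\leq Ce^{-2j}.
\end{equation}
Proposition \ref{prop_key}, with $S=R$, $\psi=\ddc\phi$ and $m=q$, now bounds
$I_j^2$ by $Cj^ne^{-2\delta j}\|\phi\|_{C^3}$. The same argument, with $\ddc T$,
$\phi$, $q-1$ in place of $T$, $\ddc\phi$, $q$, bounds $I_j^0$, which is zero if
$q=0$.

For $I_j^1$ we have to estimate $R\wedge\overline\partial v_j\wedge\partial\phi$
and a term of conjugate type. Add a variable $\zeta$ in a disc, on which $g$
does not depend, and put
$$S:=i(\partial v_j+d\zeta)\wedge(\overline\partial v_j+d\overline\zeta)\wedge R,
\qquad\psi:=d\overline\zeta\wedge\partial\phi.$$
Then $0\leq S\leq C{\bf1}_{N_j}(\beta_j+id\zeta\wedge d\overline\zeta)\wedge P_j$.
By reason of degree, $\beta_j\wedge P_j\wedge g^*\omega'^{q+1}=0$. So
(\ref{eq_small}) shows that $S\wedge g^*\omega'^{q+1}$ has mass $O(e^{-2j})$.
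The form $\psi$ is $q$-null by Lemma \ref{le_null}, and
$$S\wedge\psi=\pm\,id\zeta\wedge d\overline\zeta\wedge R\wedge
\overline\partial v_j\wedge\partial\phi.$$
We conclude again by Proposition \ref{prop_key}.
\end{proof}

\begin{proof}[End of the construction in Theorem \ref{th_main}]
If $d\phi$ is $q$-null, so are $d^c\phi$ and $\ddc\phi$. Hence, in each of the
cases (a), (b), (c), Lemma \ref{le_decay} shows that $\Phi_j$ converges at rate
$O(e^{-\delta j})$, uniformly on bounded subsets of the class considered. Define
$$R_j:=\sum_{i=0}^{n+1}(-1)^iL_jL^i+(-1)^nL^{n+2}.$$
By Lemma \ref{le_reg}, the $R_jT$ are $C^1$ forms in the same class as $T$ and
converge to $T$ in $\Dc^p(X')$. So a continuous extension can only be
$$\langle f^*(T),\phi\rangle:=\lim_{j\to\infty}\int f^*(R_jT)\wedge\phi.$$
Since $L$ preserves bounded families, this limit exists, with the same uniform
rate. If $T$ is continuous, $R_jT\to T$ locally uniformly and we recover the
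usual integral.

Finally, the transpose of $R_j$ sends the current $f_*\phi$, which has order
zero, to a form with support in a fixed compact set and with $C^1$ norm
$O(e^{(2n+1)j})$. For $T,T'$ in a bounded set and all $j$, we obtain
$$|\langle f^*(T)-f^*(T'),\phi\rangle|\leq
C\big(e^{-\delta j}+e^{(2n+1)j}\dist(T,T')\big).$$
This implies the H\"older continuity.
\end{proof}

The next lemma will provide our lower bounds.

\begin{lemma}\label{le_lelong}
Let $g:X\to\C^p$ be dominant. Assume that $g^*(\mu_j)$ converges to the same
current $S$ for all sequences of smooth probability measures $\mu_j$ whose
supports shrink to $0$. Then all components of $g^{-1}(0)$ have codimension $p$,
and $S\geq[g^{-1}(0)]$.
\end{lemma}
\begin{proof}
Let $g(x)=0$. By Sard's theorem, there are $x_j\to x$ such that the $g(x_j)$ are
regular values. Taking $\mu_j$ concentrated enough near $g(x_j)$, we see that
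$[g^{-1}(g(x_j))]\to S$. By upper semi-continuity, the Lelong number of $S$ at
$x$ is at least 1. The lemma follows from Siu's decomposition
\cite[III.8]{Demailly}.
\end{proof}

In particular, if $V$ is a fiber of a submersion $X'\to\C^p$, then
\begin{equation}\label{eq_lower}
f^\star[V]\geq[f^{-1}(V)]\quad\mbox{on }X\setminus\Cc.
\end{equation}
Consider also a general point $x$ of a component $Z$ of $\Cc$. Near $x$, the map
$f_{|Z}$ has constant rank and fibers of dimension $>k-n$. So the image $f(Z,x)$
of the germ is a submanifold, and
\begin{equation}\label{eq_codim}
\codim f(Z,x)>\codim Z.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor_main}]
By Lemma \ref{le_null}, every $\phi$ satisfies (b) if $p\leq c$, and (c) if
$p<c$. Locally, $f^*(T)$ is the limit of the pull-backs of the convolutions of
$T$. So it is a current of the same class as $T$. A positive $\ddc$-closed
$(p,p)$-current has no mass on an analytic set of codimension $>p$
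\cite{Bassanelli}. For $p<c$, the assertion on Borel sets thus reduces to
$X\setminus\Cc$, where it is part of \cite[Theorem 1.1]{DS07}.

Conversely, take $Z$ of codimension $c$ and coordinates $w$ centered at $f(x)$
such that $w_1,\dots,w_{c+1}$ vanish on $f(Z,x)$. Write
$w^{(p)}:=(w_1,\dots,w_p)$. For $p>c$, the zero set of $w^{(p)}\circ f$ has
codimension $<p$ at $x$. By Lemma \ref{le_lelong}, $f^*$ has no continuous
extension to the currents $(w^{(p)})^*\mu$, with $\mu$ a probability measure
near $0$. For $p=c+1$, Newton's kernel gives these currents negative potentials
of bidegree $(c,c)$ depending continuously on $\mu$. So there is no continuous
extension to dsh $(c,c)$-currents either. Finally, $T:=[w^{(c)}=0]$ has no mass
on $A:=\{w^{(c+1)}=0\}$, whereas $f^*(T)\geq[Z]$ near $x$ by Lemma
\ref{le_lelong}.
\end{proof}

\section{Meromorphic transforms}

Theorem \ref{th_main} applies to a desingularization of a graph, whatever new
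fibers this creates. Let $\Gamma\subset X\times X'$ be an irreducible analytic
set of dimension $n+l$ on which $\pi_1$ is proper and $\pi_2$ is dominant. It
defines a meromorphic transform $F$ in the sense of \cite{DS07}, and
$F^*(T):=(\pi_1)_*(\pi_2^*T\wedge[\Gamma])$ for continuous $T$. Let $\Cc_\Gamma$
be the set of points where the fiber of $\pi_{2|\Gamma}$ has dimension $>l$.

\begin{theorem}\label{th_mt}
If $\dim\pi_1(\Cc_\Gamma)\leq l+q$, then $F^*$ extends continuously to the
$\ddc$-closed currents in $\Dc^p(X')$. If the inequality is strict, it extends
to $\Dc^p(X')$. For each test form $\phi$, $\langle F^*(T),\phi\rangle$ is
H\"older continuous on bounded sets.
\end{theorem}
\begin{proof}
Let $\tau:\widehat\Gamma\to\Gamma$ be a desingularization and $\phi$ a test
$(l+q,l+q)$-form on $X$. We apply Theorem \ref{th_main} to $\pi_2\tau$ and
$(\pi_1\tau)^*\phi$. Let $\iota:M\to\widehat\Gamma$ be smooth with
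$\pi_2\tau\iota$ of rank $\leq2m$. As in Lemma \ref{le_null}, on a dense open
subset of $M$, either $\tau\iota$ locally takes values in $\Cc_\Gamma$, or its
rank is at most $2(l+m)$. So $\pi_1\tau\iota$ has rank at most
$2\max(\dim\pi_1(\Cc_\Gamma),l+m)$. Condition (b), resp. (c), follows by reason
of degree.
\end{proof}

The current $F^*(T)$ need not be positive when $T$ is, see \cite{Truong}.

\section{Growth of the mass}

We prove here Theorem \ref{th_growth}. Put $r:=\max(p-c,0)$. The estimate is
local, so we work on the unit ball $B$ of a chart centered at $f(x_0)$, for a
given $x_0\in X$. We now take $u:=\log|a|$. Then $u_j$ is psh, and $L_j$ is the
convolution with a smooth probability measure supported in
$\{|a|\leq e^{-j}\}$. Identity (\ref{eq_three}) and Lemma \ref{le_decay} only
involve $N_j$, and they remain valid.

\begin{lemma}\label{le_smooth}
There are a neighbourhood $V$ of $x_0$ and $C>0$ such that
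$\|f^*(T)\|_V\leq CJ^r$ for every $J\geq1$ and every smooth positive
$(p,p)$-form $T$ on $B$ with $\ddc T\geq0$, $\|T\|_B\leq1$ and
$\|T\|_{C^1}\leq e^J$.
\end{lemma}
\begin{proof}
We can assume that $J\geq2$ is an integer. Take $\phi:=\chi^2\omega^{k-p}$,
where $\chi$ is a cut-off function equal to 1 near $x_0$, with small support in
$f^{-1}({1\over4}B)$. The form $T-L_JT$ is uniformly bounded on ${1\over4}B$, so
it is enough to bound $\Phi_J(T)$.

Suppose that $p\leq c$. The forms $T$ are dsh and form a bounded family. The
terms $I_j^1$ and $I_j^2$ are summable by Lemmas \ref{le_null} and
\ref{le_decay}, and $I_j^0\leq0$. Hence $\Phi_J(T)\leq C$.

For $p>c$ we use induction on $p$. Put
$$\gamma:=(\ddc u_J)^{n-1},\qquad R:=\gamma\wedge T\wedge\omega^{k-p},\qquad
b:=\int_{N_2\cap\{\chi\neq0\}}R\wedge\omega.$$
Let $\chi'$ be a cut-off function on $B$ equal to 1 on ${1\over2}B$. The
positive $(p-1,p-1)$-form $T':=(\pi_1)_*(\gamma\wedge\pi_2^*(\chi'T))$ satisfies
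$b\leq C\|f^*(T')\|_{\{\chi\neq0\}}$. Its mass is bounded because
$\gamma=O(|a|^{2-2n})$, and its $C^1$ norm is $O(e^{2nJ})$. On ${1\over4}B$ we
have $\ddc T'\geq-C\omega'^p$, since $\gamma$ is closed and is independent of
$J$ for $|a|\geq1/4$. Apply the induction hypothesis on ${1\over4}B$ to a fixed
multiple of $T'+C|x'|^2\omega'^{p-1}$. If the support of $\chi$ is small enough,
we get $b\leq CJ^{r-1}$.

It remains to show that $\Phi_J(T)\leq C(1+Jb)$. Put $v:=u_J-u_2$ and
$w:=v+v^2/(4J)$. Both take values in $[-J,0]$ and vanish off $N_2$. Moreover,
$$\ddc w\geq{1\over2}\ddc u_J-\ddc u_2+{1\over2J}dv\wedge d^cv.$$
The integral of $\chi^2\ddc u_2\wedge R$ is bounded, as $\ddc u_2$ vanishes near
$a=0$. Since $\ddc R\geq0$, we have $\int\ddc(\chi^2w)\wedge R\leq0$. Expand
this, and put $I:=\int\chi^2dv\wedge d^cv\wedge R$. The Cauchy--Schwarz
inequality gives
$${1\over2}\Phi_J(T)+{I\over2J}\leq C+CJb+C(bI)^{1/2}
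\leq C+C'Jb+{I\over2J}.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{th_growth}]
Assume that $\|T\|_B\leq1$, and fix a neighbourhood $V'\Subset V$ of $x_0$.
Choose $0\leq\chi_\epsilon\leq1$, supported in a fixed compact subset of $V$,
equal to 0 near $\Cc$ and to 1 on $V'\setminus\Cc_\epsilon$, with
$\|\chi_\epsilon\|_{C^3}\leq C\epsilon^{-3}$. The form
$\phi:=\chi_\epsilon\omega^{k-p}$ satisfies (c). By Lemma \ref{le_decay}, and by
Lemma \ref{le_smooth} applied to $L_JT$ on a smaller ball,
$$\langle f^\star(T),\phi\rangle=\lim_{j\to\infty}\Phi_j(T)
\leq\Phi_J(T)+C\epsilon^{-3}e^{-\delta J}\leq CJ^r+C\epsilon^{-3}e^{-\delta J}.$$
Take for $J$ the least integer larger than $2+3|\log\epsilon|/\delta$.
\end{proof}

The example below is a tower of $r$ contractions whose centers are very close to
algebraic ones. Each of them multiplies areas by about $|\log\epsilon|$. It is
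in the spirit of the counterexample to the transcendental B\'ezout problem
\cite{CS}.

\begin{proof}[End of the proof of Theorem \ref{th_growth}]
Let $\eta(\epsilon)>0$ tend to 0 with $\epsilon$. We construct $f,T,K$ for which
the mass is not $O(\eta(\epsilon)|\log\epsilon|^r)$. By taking products with
affine spaces, it suffices to treat the case $k=n=p+1=c+r+1$.

For $l\geq1$, define a self-map $M_l:(x,z)\mapsto(x',z')$ of $\C^c\times\C^l$ by
the identity of polynomials in $\lambda$
$$\Big(\sum_{i=1}^cx_i\lambda^{i-1}\Big)\Big(1+\sum_{i=1}^lz_i\lambda^i\Big)
=x_1'+\sum_{i=1}^lz_i'\lambda^i+\sum_{i=2}^cx_i'\lambda^{l+i-1}.$$
Its fiber over $0$ is $\{x=0\}$, and the other fibers are finite. It preserves
$x_1$. With ${\bf e}:=(1,0,\dots,0)$, we have
$M_l(\epsilon{\bf e},z)=(\epsilon{\bf e},\epsilon z)$.

Let $D$ be the disc of radius 3. Put $X:=\C^c\times D^{r+1}$ and
$X':=\C^c\times D\times\C^r$, with coordinates $(x,y_0,\dots,y_r)$. Consider
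holomorphic maps $H_i:D\to\C^{r-i+1}$, $1\leq i\leq r$. Let $G_i$ be the map
which fixes $y_0,\dots,y_{i-1}$, applies $M_{r-i+1}$ to $(x,y_i,\dots,y_r)$, and
then adds $H_i(y_{i-1})$ to the last $r-i+1$ coordinates. Define
$$f_H:=G_1\circ\dots\circ G_r:X\to X'.$$
Each $G_i$ has finite fibers outside $\{x=0\}$, so it pulls back analytic sets
of codimension $\geq c$ to sets of codimension $\geq c$. The set $\Cc$ of $f_H$
contains $\{x=0\}$ and lies in the union of the sets
$(G_{i+1}\circ\dots\circ G_r)^{-1}\{x=0\}$. Hence $f_H$ is dominant,
$\codim\Cc=c$ and $\Cc\subset\{x_1=0\}$.

We obtain $H$ as a limit of polynomial maps $H^\nu$, starting from $H^0=0$.
Given $H^\nu$, let $A_\nu\geq1$ bound its degree. For a large integer $d=d_\nu$,
put $\epsilon_\nu:=e^{-2A_\nu d}$ and
$$H_i^{\nu+1}(\zeta):=H_i^\nu(\zeta)
-\epsilon_\nu\big(\zeta^d,H_{i+1}^\nu(\zeta^d)\big),$$
where the second entry is absent for $i=r$. Since $3<e^2$, $H^{\nu+1}-H^\nu$
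tends to 0 uniformly on $D$ as $d\to\infty$. Define
$$V_\nu:=\{x=\epsilon_\nu{\bf e},\ (y_1,\dots,y_r)=H_1^\nu(y_0)\}\subset X'.$$
Take $H=H^{\nu+1}$ and a point with $x=\epsilon_\nu{\bf e}$ and $y_i=y_{i-1}^d$
for all $i\geq1$. By descending induction on $i$, the last $r-i+1$ coordinates
of its image under $G_i\circ\dots\circ G_r$ are $H_i^\nu(y_{i-1})$. So
$f_H^{-1}(V_\nu)$ contains the disc
$$t\mapsto(\epsilon_\nu{\bf e},t,t^d,\dots,t^{d^r}),\qquad|t|\leq1.$$
On $\{x=\epsilon_\nu{\bf e}\}$, every $f_H$ is triangular: it sends $y_i$ to
$\epsilon_\nu^iy_i$ plus a function of $y_0,\dots,y_{i-1}$. So we can solve
successively for $y_1,\dots,y_r$. We find $\tau_\nu>0$ such that, whenever
$\sup_D|H-H^{\nu+1}|\leq\tau_\nu$, the set $f_H^{-1}(V_\nu)$ contains a graph
over $\{|t|\leq1\}$ at distance $<1/2$ from this disc. By Rouch\'e's theorem,
its last coordinate covers the disc of radius $1/2$ exactly $d^r$ times. Its
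area is therefore at least $\pi d^r/4$.

Choose the $d_\nu$ successively so large that $\epsilon_\nu\to0$ and
$$\sup_D|H^{\nu+1}-H^\nu|\leq2^{-\nu-1}\min(1,\tau_0,\dots,\tau_{\nu-1}),
\qquad\eta(\epsilon_\nu)\leq4^{-\nu}(2A_\nu)^{-r}.$$
Put $H:=\lim H^\nu$, $f:=f_H$ and $T:=\sum2^{-\nu}[V_\nu]$. The sum converges
because the $V_\nu$ are graphs of uniformly bounded maps. Let $K$ be the closed
polydisc of radius 2. By (\ref{eq_lower}),
$$C\|f^\star(T)\|_{K\setminus\Cc_{\epsilon_\nu}}\geq2^{-\nu}d_\nu^r
\geq2^\nu\eta(\epsilon_\nu)|\log\epsilon_\nu|^r.\qedhere$$
\end{proof}

\section{The case of proper maps}\label{s_proper}

In this section $f$ is proper. We use Hironaka's flattening theorem
\cite{Hironaka} in the following form. Near each point of $X'$ there is a
coherent ideal $I$, whose zeros lie in the image of the non-flat locus, such
that the strict transform of $f$ by the blow-up of $I$ is flat. As $X$ and $X'$
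are smooth, the non-flat locus is $\Cc$.

\begin{proof}[Proof of Theorem \ref{th_finite}]
Clearly (2) implies (1). Suppose that (3) fails for a component $Z$. At a
general point $x\in Z$, choose coordinates $w$ on a polydisc $U$ such that
$f(Z,x)=\{w_1=\dots=w_m=0\}$. By (\ref{eq_codim}), $\codim Z<m<n$. Near $x$, the
set $Z':=Z\cap\{w^{(p)}\circ f=0\}$ is then a submanifold of codimension $<p$,
on which $w_n\circ f$ is a submersion.

For small $t>0$, choose at least $C^{-1}t^{-2(k-p+1)}$ points of $Z'$ near $x$,
at mutual distances $>2t$ and with distinct values of $w_n\circ f$. Move them
slightly off $\Cc$. If the displacement is small enough, Lagrange interpolation
gives a polynomial map $h$, bounded by 1 on $U$, such that
$V_t:=\{w^{(p)}=h(w_n)\}$ contains their images. The $V_t$ have locally bounded
volumes. The closure of $f^{-1}(V_t)\setminus\Cc$ is analytic of pure dimension
$k-p$ and contains our points. By Lelong's inequality on the balls of radius
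$t$, its volume near $x$ is at least $C^{-1}t^{-2}$. By (\ref{eq_lower}), the
current $\sum2^{-\nu}[V_{2^{-\nu}}]$ contradicts (1).

Now assume (3), and replace $X'$ by a small ball centered at a point $y_0$. We
can assume that all components of $\Cc$ of codimension $<p$ lie over $y_0$. By
(\ref{eq_codim}), the closure $Y$ of $f^{-1}(f(\Cc)\setminus\{y_0\})$ is an
analytic set of codimension $\geq p$. Let $I$ be as above and $\mathfrak m$ the
ideal of $y_0$. By the Nullstellensatz near the compact fiber $f^{-1}(y_0)$,
there is $N$ with $\mathfrak m^N\Oc_X\subset I\Oc_X$ outside $Y$. Let
$\sigma:\widetilde X'\to X'$ be a projective desingularization of the blow-up of
$I+\mathfrak m^N$ which is an isomorphism outside $y_0$. After shrinking the
ball, $\widetilde X'$ has a K\"ahler form $\Omega$.

Let $T$ run over smooth positive $\ddc$-closed forms of bounded mass on $X'$. If
$\chi$ is a cut-off function equal to 1 near $y_0$, then
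$(\chi\circ\sigma)\Omega^q$ is closed near $\sigma^{-1}(y_0)$. By Lemma
\ref{le_null} and Theorem \ref{th_main}(b), the forms $\sigma^*(T)$ have locally
bounded mass.

Let $\Gamma$ be the graph of the meromorphic map $F:=\sigma^{-1}\circ f$. We
claim that $\pi_1(\Cc_\Gamma)\subset Y$. Let $\alpha$ and $\beta$ be tuples of
generators of $I$ and $\mathfrak m^N$. A point $\widetilde y\in\widetilde X'$
determines a value $[A:B]$ of $[\alpha:\beta]$. Suppose that
$(x,\widetilde y)\in\Gamma$ with $x\notin Y$. Near $x$ we have
$|\beta\circ f|\leq C|\alpha\circ f|$, so $A\neq0$. Thus $x$ lies in the fiber
over $(\sigma(\widetilde y),[A])$ of the strict transform of $f$ by the blow-up
of $I$. That fiber has dimension $k-n$, which proves the claim.

By Theorem \ref{th_mt}, the positive forms $f^*(T)=F^*(\sigma^*T)$ have locally
bounded mass. Regularizing an arbitrary positive $\ddc$-closed current by
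convolution, we obtain (2).
\end{proof}

We finish with the necessity of the conditions in Theorem \ref{th_main}. Assume
that $k=n$, so that $f$ is a covering of some degree $d$ over a dense Zariski
open set. Call $\phi$ {\it saturated} if, over this set, it is the pull-back of
a form on $X'$. For a modification every $\phi$ is saturated.

The general case reduces to the saturated one. Consider the set of
$(x_1,\dots,x_d)\in X^d$ which enumerate a regular fiber. Replace $X$ by a
desingularization of a component of its closure, and $\phi$ by
$\sum x_i^*\phi$. This form is saturated, and the functional
$\int f^*(T)\wedge\phi$ is only multiplied by a positive constant.

\begin{theorem}\label{th_converse}
Assume that $f$ is proper, $k=n$ and $\phi$ is saturated. Then each of the
conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{th_main} is necessary
for the corresponding continuous extension to exist.
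\end{theorem}
\begin{proof}
We can assume that $\phi$ is real. Let $\mathsf D$ be $\ddc$, $\partial$ or the
identity in the cases (a), (b), (c) respectively. Call a form on a stratum
{\it horizontal} if the weight of each of its monomials equals its degree. We
show that $\mathsf D\phi$ is horizontal on all strata. This is enough by Lemma
\ref{le_null}, since an extension as in (c) restricts to one as in (b). On the
open stratum there is nothing to prove.

We work over a small ball $B\subset X'$. By Stein factorization and Hironaka's
Chow lemma \cite{Hironaka}, there is a modification
$\sigma:\widehat X\to f^{-1}(B)$ such that $\widehat X$ is smooth, has a
K\"ahler form $\Omega$, and the $\sigma^{-1}(Z_i)$, $i\geq1$, are divisors. Each
component of $Z_i$ is the image of an irreducible divisor $E$. It suffices to
show that $\mathsf D\sigma^*\phi_{|E}$ is horizontal for $g:=f\circ\sigma$ at a
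general point of $E$.

Suppose that a non-horizontal monomial has a non-zero coefficient there. Extend
the complementary monomial to $\widehat X$ and multiply it by a suitable
function with small support. We get a test form $\eta$ such that
$$g_*(\eta\wedge[E])=0\quad\mbox{and}\quad
\int_E\eta\wedge\mathsf D\sigma^*\phi\neq0.$$
By Stokes' formula, the real or the imaginary part $\xi$ of the $(p-1,p-1)$-form
$\mathsf D\eta$ satisfies $g_*(\xi\wedge[E])=0$ and
$\int_E\xi\wedge\sigma^*\phi\neq0$.

Let $h\not\equiv0$ be a holomorphic function on $B$ vanishing on $g(E)$ and on
the critical values of $g$. Let $E_t$ be the divisor of $h\circ g-t$. As our
point is general, we can assume that $E_0$ is a positive multiple of $E$ near
the support of $\xi$. The currents $T_t:=g_*(\xi\wedge[E_t])$ have compact
support in $B$. They are closed in case (a) and $\ddc$-closed in case (b).
Moreover, $\pm T_t$ and $\pm\ddc T_t$ are bounded by the positive closed
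currents $Cg_*(\Omega^{p-1}\wedge[E_t])$ and $Cg_*(\Omega^p\wedge[E_t])$. Hence
$T_t\to0$ in $\Dc^p(X')$ as $t\to0$.

For $t\neq0$, the current $f_*\phi$ is smooth near the support of $T_t$. By
convolution, and because $\phi$ is saturated, a continuous extension must take
at $T_t$ the value
$$\langle T_t,f_*\phi\rangle=d\int_{E_t}\xi\wedge\sigma^*\phi.$$
This has a non-zero limit as $t\to0$, which is a contradiction.
\end{proof}

\end{document}
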